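\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Matrix Perspectives]{Matrix Perspectives and a Single Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effros's theorem on the joint convexity of matrix perspectives is proved directly from the definition of matrix convexity. Once the denominators are placed in the inner product, the theorem is one midpoint inequality, between an operator and its mirror image. The argument needs no commutativity, and it also covers Mar\'{e}chal's extended perspectives.
\end{abstract}

\maketitle

\section{Introduction}

Effros \cite[Theorem 2.2]{Eff} showed that the perspective of an operator convex function is jointly convex on commuting pairs of positive matrices, and he deduced inequalities of Lieb \cite{Lie} and of Lieb and Ruskai \cite{LiR}. Ebadian, Nikoufar and Eshaghi Gordji \cite{ENG} later removed the commutativity. The customary proof (see \cite{EH}, \cite[Chapter 8]{Tro}, and the recent formalization \cite{Kas}) has two stages. The first is the Jensen inequality of Hansen and Pedersen \cite{HP1}, \cite{HP2}, obtained by completing a column of matrices to a unitary and then averaging. In the second, square roots of the denominators are used to bring the perspective into the form that this inequality requires, and to bring it back.

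We show that the averaging step is enough by itself, if it is carried out in the right inner product. The square roots, the normalized coefficients and the unitary completion all disappear. We use neither the Jensen inequality nor an integral representation, only the diagonalization of self-adjoint operators. In the third section the same lines give Effros's theorem on Mar\'{e}chal's perspectives. The last section compares the proof with the earlier ones.

The theorems are not new, and the ingredients have a history. Averaging an operator with its conjugate by a reflection is the classical proof of the compression inequality of Davis \cite{Dav}. Treating pairs of positive operators as forms, and building a Hilbert space from them, goes back to Pusz and Woronowicz \cite{PW1} (see also Uhlmann \cite{Uhl}). Hatano and Ueda \cite{HU} have observed that the convexity criterion in \cite{PW2} already implies the perspective theorem. Restriction to the diagonal of a direct sum is also a familiar way of reaching joint convexity (see \cite{Car}). Our contribution is the short proof that results from combining these ideas. As in \cite{Eff}, all spaces are finite dimensional.

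\section{Perspectives and weighted inner products}

The classical perspective of a convex function $f$ is $g(x,t)=tf(x/t)$, where $t>0$. It is jointly convex because
\[
\frac{cx_1+(1-c)x_2}{ct_1+(1-c)t_2}
\]
is the mean of $x_1/t_1$ and $x_2/t_2$ with weights $ct_1$ and $(1-c)t_2$. Taking a weighted mean amounts to projecting orthogonally onto the diagonal of $\mathbb{R}^2$ in the weighted inner product. This description still makes sense when the weights are matrices.

Let $f$ be a real function on an interval $J$. If $T$ is a diagonalizable operator with eigenvalues in $J$, then $f(T)$ denotes the operator that equals $f(\lambda)$ on each eigenspace $\ker(T-\lambda)$. No inner product enters this definition. For two such operators $M,T$ and a linear map $W$,
\begin{equation}\label{int}
MW=WT\quad\Longrightarrow\quad f(M)W=Wf(T),
\end{equation}
as one sees by applying both sides to the eigenvectors of $T$.

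The self-adjoint matrices of a given size with spectrum in $J$ form a convex set, and $f$ is \emph{matrix convex} (or operator convex) if $X\mapsto f(X)$ is convex on each of these sets. The same then holds on any finite dimensional Hilbert space, since we may choose an orthonormal basis.

Let $L$ and $R$ be self-adjoint $n\times n$ matrices with $R>0$. The operator $R^{-1}L$ is self-adjoint for the inner product $\langle R\xi,\eta\rangle$, and is therefore diagonalizable. We call $(L,R)$ \emph{admissible} if the eigenvalues of $R^{-1}L$ lie in $J$, and in that case we define the \emph{perspective} to be the self-adjoint matrix
\[
g(L,R)=Rf(R^{-1}L).
\]
If $J$ contains $(0,\infty)$, every pair with $L,R>0$ is admissible. For commuting pairs, $g(L,R)$ is Effros's $f(L/R)R$. (In general it equals the matrix $R^{1/2}f(R^{-1/2}LR^{-1/2})R^{1/2}$ of \cite{ENG}, by \eqref{int}. We will not need this.)

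\begin{theorem}[Effros \cite{Eff}; Ebadian, Nikoufar and Eshaghi Gordji \cite{ENG}]\label{main}
Let $f$ be matrix convex, let $(L_1,R_1)$ and $(L_2,R_2)$ be admissible, and let $0\le c\le1$. Put $L=cL_1+(1-c)L_2$ and $R=cR_1+(1-c)R_2$. Then $(L,R)$ is admissible, and
\[
g(L,R)\le cg(L_1,R_1)+(1-c)g(L_2,R_2).
\]
\end{theorem}

\begin{proof}
We may assume that $0<c<1$. Give $\mathbb{C}^n\oplus\mathbb{C}^n$ the inner product
\[
(x\,|\,y)=c\langle R_1x_1,y_1\rangle+(1-c)\langle R_2x_2,y_2\rangle .
\]
Then $D=R_1^{-1}L_1\oplus R_2^{-1}L_2$ is self-adjoint with spectrum in $J$, and the diagonal vectors $\hat\xi=(\xi,\xi)$ satisfy
\begin{equation}\label{diag}
(\hat\xi\,|\,\hat\eta)=\langle R\xi,\eta\rangle,\qquad
(D\hat\xi\,|\,\hat\eta)=\langle L\xi,\eta\rangle .
\end{equation}

Put $T=R^{-1}L$. By \eqref{diag}, $D\hat\xi-\widehat{T\xi}$ is orthogonal to the diagonal. Let $S$ be the reflection that equals $1$ on the diagonal and $-1$ on its orthogonal complement, and let $M=\frac12(D+SDS)$. Then
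\[
M\hat\xi=\tfrac12(D\hat\xi+SD\hat\xi)=\widehat{T\xi}.
\]
Since $D$ and $SDS$ have spectrum in $J$, so does $M$, and hence so does $T$. From \eqref{int} we have $f(M)\hat\xi=\widehat{f(T)\xi}$ and $f(SDS)=Sf(D)S$. Matrix convexity, together with $S=S^*$ and $S\hat\xi=\hat\xi$, now gives
\begin{equation}\label{mid}
\begin{aligned}
\langle g(L,R)\xi,\xi\rangle=(f(M)\hat\xi\,|\,\hat\xi)
&\le\tfrac12(f(D)\hat\xi\,|\,\hat\xi)+\tfrac12(Sf(D)S\hat\xi\,|\,\hat\xi)\\
&=(f(D)\hat\xi\,|\,\hat\xi).
\end{aligned}
\end{equation}
By definition, the last term is $c\langle g(L_1,R_1)\xi,\xi\rangle+(1-c)\langle g(L_2,R_2)\xi,\xi\rangle$.
\end{proof}

For completeness we recall Effros's applications. These use the standard facts that $x\log x$ is matrix convex on $(0,\infty)$ and that $x^s$ is matrix concave on $[0,\infty)$ for $0<s\le1$ (see \cite[Chapter V]{Bha}). Equip $M_n$ with $\langle X,Y\rangle=\mathrm{Trace}\,XY^*$. For $A,B>0$, the operators $L_A(X)=AX$ and $R_B(X)=XB$ are strictly positive, commute, and depend linearly on $A$ and $B$.

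The first application belongs to Lieb and Ruskai \cite{LiR} and to Lindblad \cite{Lin}.

\begin{corollary}
On pairs of strictly positive density matrices, the relative entropy $\mathrm{Trace}\,(\rho\log\rho-\rho\log\sigma)$ is a jointly convex function of $(\rho,\sigma)$.
\end{corollary}

\begin{proof}
For $f(x)=x\log x$ we have $g(L_\rho,R_\sigma)=L_\rho(\log L_\rho-\log R_\sigma)$. The relative entropy is thus $\langle g(L_\rho,R_\sigma)(I),I\rangle$.
\end{proof}

The second is Lieb's concavity theorem \cite{Lie}.

\begin{corollary}
For $K\in M_n$ and $0<s<1$, $\mathrm{Trace}\,A^sK^*B^{1-s}K$ is jointly concave in $A,B>0$.
\end{corollary}

\begin{proof}
For $f(x)=-x^s$ we have $g(L_A,R_B)=-L_A^sR_B^{1-s}$, and the trace equals $-\langle g(L_A,R_B)(K^*),K^*\rangle$.
\end{proof}

\section{Extended perspectives}

In Mar\'{e}chal's construction \cite{Mar}, the denominator is first passed through a concave function $h>0$, defined on an interval $J'$. The matrix form is
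\[
(f\Delta h)(L,R)=g(L,h(R)).
\]
Its domain consists of the self-adjoint pairs for which $R$ has spectrum in $J'$ and $(L,h(R))$ is admissible. Effros \cite[Theorem 3.2]{Eff} treated commuting pairs by means of a second, contractive, Jensen inequality, and the general case is in \cite{ENG}. Here we need only add a summand to the Hilbert space.

\begin{theorem}\label{ext}
Let $f$ be matrix convex, with $0\in J$ and $f(0)\le0$, and let $h>0$ be matrix concave. Then $f\Delta h$ has a convex domain and is jointly convex.
\end{theorem}

\begin{proof}
Take $(L_1,R_1)$ and $(L_2,R_2)$ in the domain, let $0<c<1$, and define $L$ and $R$ as before. By concavity,
\[
P=h(R)-ch(R_1)-(1-c)h(R_2)\ge0 .
\]
Let $E$ be the orthogonal projection onto the range of $P$. On the space $\mathbb{C}^n\oplus\mathbb{C}^n\oplus E\mathbb{C}^n$ put
\begin{gather*}
(x\,|\,y)=c\langle h(R_1)x_1,y_1\rangle+(1-c)\langle h(R_2)x_2,y_2\rangle+\langle Px_3,y_3\rangle,\\
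D=h(R_1)^{-1}L_1\oplus h(R_2)^{-1}L_2\oplus0,\qquad \hat\xi=(\xi,\xi,E\xi).
\end{gather*}
Then $D$ is self-adjoint with spectrum in $J$, and \eqref{diag} holds with $h(R)$ in place of $R$. Nothing else was used to derive \eqref{mid}, the diagonal now being the subspace of all $\hat\xi$. Hence $(L,h(R))$ is admissible, and
\begin{align*}
\langle(f\Delta h)(L,R)\xi,\xi\rangle&\le(f(D)\hat\xi\,|\,\hat\xi)\\
&=c\langle(f\Delta h)(L_1,R_1)\xi,\xi\rangle\\
&\quad+(1-c)\langle(f\Delta h)(L_2,R_2)\xi,\xi\rangle+f(0)\langle P\xi,\xi\rangle .
\end{align*}
The final term is at most $0$.
\end{proof}

As in \cite{Eff}, this yields the remaining exponents in Lieb's theorem \cite{Lie}.

\begin{corollary}
For $K\in M_n$ and $p,q>0$ with $p+q\le1$, $\mathrm{Trace}\,A^qK^*B^pK$ is jointly concave in $A,B\ge0$.
\end{corollary}

\begin{proof}
By continuity we may take $A,B>0$. Since $0<p/(1-q)\le1$, Theorem \ref{ext} applies to $f(x)=-x^q$ on $[0,\infty)$ and $h(y)=y^{p/(1-q)}$ on $(0,\infty)$. We have $(f\Delta h)(L_A,R_B)=-L_A^qR_B^p$, so the trace equals $-\langle(f\Delta h)(L_A,R_B)(K^*),K^*\rangle$.
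\end{proof}

\section{The role of matrix convexity}

The proof of Theorem \ref{main} contains just one inequality. For an arbitrary real function $f$ on $J$, it gives the identity
\begin{multline*}
\big\langle\big[cg(L_1,R_1)+(1-c)g(L_2,R_2)-g(L,R)\big]\xi,\xi\big\rangle\\
=\Big(\Big[\frac{f(D)+f(SDS)}{2}-f\Big(\frac{D+SDS}{2}\Big)\Big]\hat\xi\;\Big|\;\hat\xi\Big).
\end{multline*}
Thus midpoint convexity on $2n\times2n$ matrices suffices for every $c$, and continuity of $f$ is never invoked. When $R_1=R_2=I$ and $c=\frac12$, the reflection simply exchanges the two summands, and the proof reduces to the definition of midpoint convexity.

The customary proof can be shortened in a familiar way, by proving the Jensen inequality for an isometry $V$ with the reflection $2VV^*-I$. This saves the unitary completion, but the second stage remains. One must still build $V$ from $(cR_1)^{1/2}R^{-1/2}$ and $((1-c)R_2)^{1/2}R^{-1/2}$, check that it is an isometry, identify the compressed operator, and conjugate the result by $R^{1/2}$. In our proof that stage is replaced by \eqref{diag}, which only restates the definitions of $L$ and $R$.

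The usual order of deduction may even be reversed. If $A$ is invertible and $X$ is self-adjoint with spectrum in $J$, then \eqref{int} gives $g(A^*XA,A^*A)=A^*f(X)A$. Since $g$ is positively homogeneous, Theorem \ref{main} therefore contains the Hansen--Pedersen inequality
\[
f(A^*XA+B^*YB)\le A^*f(X)A+B^*f(Y)B
\]
for invertible $A,B$ with $A^*A+B^*B=I$ and self-adjoint $X,Y$ with spectra in $J$.

\end{document}
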